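\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{mthrm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{mcoro}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\df}{def}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
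\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\title[Amenability and Hausdorffness]{Amenability and Hausdorffness of bounded cohomology with operator coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a discrete group, and let $\cB$ be the algebra of bounded operators on the infinite multiple of its regular representation.
Our main result is that, if $\Gamma$ is not amenable, then in every degree $n\geq1$ the bounded cohomology $H^n_b(\Gamma;\cB)$ is not Hausdorff and has non-zero reduced part.
Thus, in any single degree and for this one module, vanishing, reduced vanishing and Hausdorffness each characterise amenability.
For discrete groups, this is a common strengthening of the recent solutions of Dixmier's unitarisability problem and of Johnson's dimension problem.
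The same characterisations hold for asymptotic cohomology.
We deduce that amenability is equivalent to stability with a linear estimate near the infinite multiple of the regular representation.
\end{abstract}

\maketitle

\section{Introduction}

A property of groups can show up in a cohomology theory in two ways: the cohomology may vanish, or the codifferentials may have closed image, so that the cohomology is Hausdorff.
For the first unitary cohomology of a countable group, either condition, imposed on all coefficients, is equivalent to property (T) \cite{bdlhv}.

For bounded cohomology, the vanishing half of this picture is due to Johnson \cite{johnson}.
Amenable groups have no bounded cohomology with dual coefficients in positive degrees, and this property in degree $1$ implies amenability.
Hausdorffness is less well understood.
It holds in degree $2$ for real coefficients \cite{matsumoto-morita,ivanov}, and Marchand and Nowak \cite{mn} recently extended this to all uniformly convex coefficients.
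It fails in degree $3$ for free groups, and more generally for acylindrically hyperbolic groups \cite{soma,ffps}.

\medskip

Two old questions about Johnson's theorem were answered in 2026.
The first concerns the \emph{coefficients}: is amenability detected by the modules $B(H)$, where $H$ is a unitary representation?
A non-zero class in $H^1_b(\Gamma;B(H))$ gives a uniformly bounded representation which is not unitarisable, so this is a strong form of Dixmier's problem \cite{dixmier}.
After partial results including \cite{bozejko-fendler,epstein-monod,monod-ozawa}, it was answered positively for all discrete groups by OpenAI \cite{openai-dixmier}.

The second concerns the \emph{degree}: is amenability detected in each degree $n$?
This is Johnson's dimension problem, and it was answered positively by Monod and Zhou \cite{monod-zhou}.
They show that free groups have non-zero real bounded cohomology in all degrees $n\geq2$.
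They then pass to a general non-amenable group by measurable induction, based on the Gaboriau--Lyons theorem \cite{gaboriau-lyons}.

These two answers do not combine directly.
Measurable induction produces classes with values in a diffuse algebra $L^\infty(Z)$, and there is in general no equivariant projection from $B(L^2(Z))$ onto $L^\infty(Z)$ to show that the classes survive.
Our first theorem answers both questions at once, and shows that Hausdorffness already suffices.
Throughout, we write
\[
\cH\coloneqq\ell^2(\Gamma)\otimes\ell^2(\mathbb{N})
\quad\textrm{and}\quad
\cB\coloneqq B(\cH).
\]
The group $\Gamma$ acts on $\cH$ by left translation $\lambda$ on the first factor, and on $\cB$ by conjugation.

\begin{mthrm}{A}
Let $\Gamma$ be a discrete group and let $n\geq1$.
The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is amenable.
\item $H^n_b(\Gamma;\cB)=0$.
\item $\bar H^n_b(\Gamma;\cB)=0$.
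\item $H^n_b(\Gamma;\cB)$ is Hausdorff.
\end{enumerate}
If $\Gamma$ is not amenable, then $\bar H^n_b(\Gamma;\cB)$ contains an isomorphic copy of $\ell^\infty/c_0$, and the classes of seminorm zero in $H^n_b(\Gamma;\cB)$ form a space of dimension at least $2^{\aleph_0}$.
\end{mthrm}

For $n=1$, the equivalence of (i), (ii) and (iv) follows from \cite{openai-dixmier}.
When $\Gamma$ contains a non-abelian free subgroup $F$, non-vanishing for $n\geq2$ with the different module $B(\ell^2(\Gamma/F))$ follows from \cite{monod-zhou} by ordinary induction.
To our knowledge, for $n\geq2$ it was not known that every non-amenable group has non-zero cohomology with coefficients in some $B(H)$.

Our proof uses neither free subgroups, measurable or otherwise, nor the idempotent means of \cite{monod-zhou}.
It therefore also gives an independent and elementary solution of Johnson's dimension problem for discrete groups.

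\medskip

\emph{Asymptotic cohomology} is the obstruction theory built by Glebsky, Lubotzky, Monod, and Rangarajan \cite{glmr} for uniform stability, and operator algebras are the coefficients relevant to that problem.
Marchand and Nowak \cite{mn} proved that it vanishes in degree $1$ for uniformly convex modules, such as the Schatten $p$-classes with $1<p<\infty$.
For the operator norm, the behaviour is opposite, in all positive degrees and for all non-amenable groups.

\begin{mthrm}{B}
Theorem~A remains true when bounded cohomology $H^n_b(\Gamma;\cB)$ and its reduced version are replaced with asymptotic cohomology $H^n_a(\Gamma;\cB)$ and its reduced version.
\end{mthrm}

In degree $2$, Hausdorffness has a concrete meaning in terms of stability.
Given a map $\phi\colon\Gamma\to U(\cH)$, set $\df(\phi)\coloneqq\sup_{g,h}\|\phi(g)\phi(h)-\phi(gh)\|$.
Distances between maps are measured in operator norm, uniformly over $\Gamma$.

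\begin{mcoro}{C}
A discrete group $\Gamma$ is amenable if and only if there are $C,r>0$ with the following property.
Every map $\phi\colon\Gamma\to U(\cH)$ with $\phi(e)=1$ that lies within distance $r$ of $\lambda$ lies within distance $C\df(\phi)$ of a unitary representation.
\end{mcoro}

The forward implication is Kazhdan's theorem \cite{kazhdan}.
Answering a question of Burger, Ozawa, and Thom \cite{bot}, OpenAI \cite{openai-ulam} constructed, for every countable non-amenable group, almost representations that stay far from all representations.
Corollary~C is a complementary local statement: the linear estimate already fails in every neighbourhood of $\lambda$.

\medskip

The proof of Theorem~A has a combinatorial part and an analytic part.
The combinatorial part does not involve the group.
It produces, in any degree, a family of cocycles on subintervals of a finite line.
Only boundedly many of them are non-zero on any given simplex, and yet any choice of primitives is large in $\ell^2$-norm.
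We call these families \emph{interval systems}.
The degree is raised by using the points of one line as the levels of a tree, whose leaves form the next line.
This recursion was suggested by the one of Alon and Schieber for range queries \cite{alon-schieber}.

The analytic part lays an interval system along the paths of a random walk on $\Gamma$ and turns it into an operator-valued cocycle.
In degree $1$, it is essentially the argument of \cite{openai-dixmier}.
From that paper we take the idea of weighting sparse sets of edges by rank-one operators coming from a restricted isometry; the underlying splitting into rows and columns goes back to \cite{bozejko-fendler}.
Tensor products of such weights along paths also occur in \cite{openai-ulam}.

\subsection*{Outline of the paper}
Section~\ref{sec:background} fixes the definitions.
Interval systems are constructed in Section~\ref{sec:intervals}.
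Section~\ref{sec:heights} contains the analytic tools, including the only use of non-amenability.
The cocycles are built in Section~\ref{sec:main}, which ends with the proofs of Theorems~A and~B.
Section~\ref{sec:low} proves Corollary~C and records the limits of the method.

\subsection*{A remark on notations}
Given a tuple $t=(t_0,\dots,t_m)$, we denote by $\partial_it$ the tuple obtained by deleting $t_i$.
For a unit vector $v$, we denote by $P[v]$ the orthogonal projection onto $\mathbb{C}v$.
All probability spaces are finite.

\section{Background}\label{sec:background}

\subsection{Bounded cohomology}
Let $E$ be a Banach space with a linear isometric action of $\Gamma$.
We denote by $C^n_b(\Gamma;E)$ the space of bounded equivariant maps $\Gamma^{n+1}\to E$, with the supremum norm.
The codifferential is
\begin{equation}\label{eq:d}
\dd u(\gamma)\coloneqq\sum_i(-1)^iu(\partial_i\gamma).
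\end{equation}
The cohomology of this complex is the \emph{bounded cohomology} $H^\bullet_b(\Gamma;E)$; see \cite{frigerio}.
It carries the quotient seminorm, and dividing out the classes of seminorm zero gives the \emph{reduced} cohomology $\bar H^\bullet_b(\Gamma;E)$.
The space $H^n_b(\Gamma;E)$ is Hausdorff when the seminorm is a norm, that is, when $\dd\colon C^{n-1}_b\to C^n_b$ has closed image.

The module $\cB$ is the dual of the module of trace-class operators.
Hence Johnson's theorem \cite{johnson} gives $H^n_b(\Gamma;\cB)=0$ for all $n\geq1$ when $\Gamma$ is amenable.

\subsection{Asymptotic cohomology}
Fix a non-principal ultrafilter $\cU$ on $\mathbb{N}$.
The ultrapower $C^n_b(\Gamma;E)^{\cU}$ consists of the bounded sequences $(u_k)$ of cochains, modulo those with $\lim_{\cU}\|u_k\|=0$, and has norm $\lim_{\cU}\|u_k\|$.
These spaces form a complex, whose cohomology is the \emph{asymptotic cohomology} $H^\bullet_a(\Gamma;E)$.
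This agrees with the description by bar cochains in \cite{mn}, since the bounded bar complex is isometrically isomorphic to $C^\bullet_b(\Gamma;E)$.
The seminorm and the reduced version are defined as above.

By \cite[Theorem~B]{mn}, we have $H^n_a(\Gamma;E)=0$ if and only if $H^n_b(\Gamma;E)=0$ and $H^{n+1}_b(\Gamma;E)$ is Hausdorff.
In particular, $H^n_a(\Gamma;\cB)=0$ for $n\geq1$ when $\Gamma$ is amenable.

\subsection{Random signs}
The following standard estimate will be used to show that certain functionals are small on coboundaries.

\begin{lemm}[Random signs]\label{lem:signs}
Let $(\xi_j)_{j\in J}$ and $(\eta_j)_{j\in J}$ be finite families of unit vectors in a Hilbert space, one of which spans a subspace of dimension at most $k$.
Let $(\mu_j)_{j\in J}$ be a probability vector, and let $(\sigma_j)_{j\in J}$ be independent uniform signs.
Then
\[
\bE_\sigma\sup_{\|X\|\leq1}\Big|\sum_j\mu_j\sigma_j\langle X\eta_j,\xi_j\rangle\Big|\leq\sqrt{k\max_j\mu_j}.
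\]
\end{lemm}
\begin{proof}
The supremum is the trace norm of $Z\coloneqq\sum_j\mu_j\sigma_j\,\eta_j\xi_j^*$.
This operator has rank at most $k$, so its trace norm is at most $\sqrt k\,\|Z\|_{\mathrm{HS}}$.
Independence of the signs gives $\bE_\sigma\|Z\|_{\mathrm{HS}}^2=\sum_j\mu_j^2\leq\max_j\mu_j$.
\end{proof}

\section{Interval systems}\label{sec:intervals}

\subsection{Cones}
Let $A$ be a set and let $m\geq-1$.
An \emph{$m$-cocycle on $A$} is a function $\omega\colon A^{m+1}\to\mathbb{R}$ such that $\dd\omega=0$ on $A^{m+2}$, where $\dd$ is given by \eqref{eq:d}.
The set $A^0$ consists of the empty tuple, so any constant is a $(-1)$-cocycle on the empty set.
The pullback of a cocycle under a map of sets is a cocycle.

Given a symbol $*\notin A$, extend $\omega$ to a function $\omega^0$ on $(A\sqcup\{*\})^{m+1}$ by giving it the value $0$ on the tuples containing $*$.
The \emph{cone} of $\omega$ is the $(m+1)$-cocycle $\Cone_*\omega\coloneqq\dd(\omega^0)$ on $A\sqcup\{*\}$.
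Since $\dd\omega=0$, we have
\begin{equation}\label{eq:cone}
\Cone_*\omega(t)=
\begin{cases}
(-1)^i\omega(\partial_it)&\textrm{if $t_i=*$ and $t_j\neq*$ for all $j\neq i$},\\
0&\textrm{if $*$ does not occur exactly once in $t$}.
\end{cases}
\end{equation}

\subsection{Definition and existence}

\begin{defi}\label{def:system}
Let $m\geq-1$ and $\varepsilon>0$.
An \emph{interval system} of degree $m$ and parameter $\varepsilon$ consists of
\begin{itemize}
\item an integer $L\geq1$ and a finite set $\cY$ of \emph{marks};
\item for each $y\in\cY$, integers $1\leq l_y\leq L$ and $l_y-1\leq r_y\leq L$, and an $m$-cocycle $\omega_y$ with values in $\{-1,0,1\}$ on the possibly empty interval $A_y\coloneqq\{l_y,\dots,r_y\}$;
\item a random pair $(T,Y)$ with values in $\{1,\dots,L\}^{m+1}\times\cY$.
\end{itemize}
These are required to satisfy:
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I1} For each $t\in\{1,\dots,L\}^{m+1}$, at most $(m+1)!$ marks $y$ are such that $t\in A_y^{m+1}$ and $\omega_y(t)\neq0$.
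\item\label{I2} Almost surely, $T\in A_Y^{m+1}$ and $\omega_Y(T)=1$.
\item\label{I3} For all $0\leq i\leq m$ and $y\in\cY$, we have $\bP(Y=y\mid\partial_iT)\leq\varepsilon$.
\end{enumerate}
\end{defi}

Informally, a simplex nearly determines its mark, but none of its faces does.

\begin{prop}\label{prop:system}
Interval systems exist for every degree $m\geq-1$ and every parameter $\varepsilon>0$.
\end{prop}
\begin{proof}
Fix $\varepsilon$ and argue by induction on $m$.
For $m=-1$, take $L=1$ and a single mark $y$, with $l_y=1$, $r_y=0$ and $\omega_y=1$.

Suppose that a system of degree $m$ is given, and choose an integer $b\geq1/\varepsilon$.

\emph{The new line.}
Let $P\coloneqq\{0,\dots,b\}^L$.
We refer to the coordinates $1,\dots,L$ as \emph{levels}.
For distinct $z,z'\in P$, let $\nu(z,z')$ be the highest level at which they differ.
Order $P$ lexicographically, with level $L$ the most significant, and identify it with $\{1,\dots,L'\}$, where $L'=(b+1)^L$.

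\emph{The new cocycles.}
A new mark is a pair $(y,u)$, where $y\in\cY$ and $u\in\{0,\dots,b\}^{\{l_y,\dots,L\}}$.
The set
\[
A_{(y,u)}\coloneqq\{z\in P\::\:\textrm{$z$ agrees with $u$ at all levels greater than $r_y$}\}
\]
is a non-empty interval of $P$.
Give each $z\in A_{(y,u)}$ a label in $A_y\sqcup\{*\}$ as follows.
The label is $*$ if $z$ agrees with $u$ at all levels in $A_y$.
Otherwise, it is the highest level in $A_y$ at which $z$ differs from $u$.
Let $\omega_{(y,u)}$ be the pullback of $\Cone_*\omega_y$ under this labelling.
It is an $(m+1)$-cocycle on $A_{(y,u)}$, with values in $\{-1,0,1\}$.

To check \ref{I1}, fix $(z_0,\dots,z_{m+1})\in P^{m+2}$.
Suppose that this tuple lies in $A_{(y,u)}^{m+2}$ and that $\omega_{(y,u)}$ does not vanish on it.
By \eqref{eq:cone}, exactly one entry $z_i$ has label $*$.
Then $u$ is the restriction of $z_i$, and for $j\neq i$ the label of $z_j$ is $\nu(z_i,z_j)$.
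Hence the tuple $(\nu(z_i,z_j))_{j\neq i}$, which does not depend on the mark, lies in $A_y^{m+1}$, and $\omega_y$ does not vanish on it.
There are $m+2$ choices of $i$, then at most $(m+1)!$ choices of $y$, and these determine $u$.

\emph{The new random pair.}
Let $Z$ be uniform in $\{1,\dots,b\}^L\subseteq P$ and independent of $(T,Y)$.
Write $Z^t$ for the point obtained from $Z$ by setting the levels $1,\dots,t$ to $0$.
Since no coordinate of $Z$ is $0$, we have $\nu(Z,Z^t)=t$.
Define
\[
T'\coloneqq(Z,Z^{T_0},\dots,Z^{T_m})
\quad\textrm{and}\quad
Y'\coloneqq\big(Y,Z|_{\{l_Y,\dots,L\}}\big).
\]
Because $l_Y\leq T_i\leq r_Y$, the entries of $T'$ lie in $A_{Y'}$, and their labels are $*,T_0,\dots,T_m$.
Therefore $\omega_{Y'}(T')=\omega_Y(T)=1$, which is \ref{I2}.

It remains to check \ref{I3}.
For $0\leq i\leq m$, knowing $\partial_{i+1}T'$ amounts to knowing $Z$ and $\partial_iT$.
Given this information, each value of $Y$, and hence each value of $Y'$, has probability at most $\varepsilon$.
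For the face $\partial_0T'$, condition on $(T,Y)$ and on all coordinates of $Z$ except the one at level $l_Y$.
This determines $\partial_0T'$, since $l_Y\leq T_i$ for all $i$.
It leaves $b$ equally likely values for $Y'$.
Averaging shows that each value of $Y'$ has probability at most $1/b\leq\varepsilon$ given $\partial_0T'$.
\end{proof}

\begin{remk}
In degree $0$, the intervals are single points and each cocycle equals $1$.
In degree $1$, the line is the set of leaves of a rooted tree, and a mark is a vertex together with one of its children.
The interval consists of the leaves below the vertex, and the cocycle detects the pairs in it with exactly one member below the child.
Each further degree exponentiates the length of the line.
\end{remk}

\section{Heights and frames}\label{sec:heights}

\subsection{A height function}
The next lemma provides the sparse orientation of edges used in \cite{openai-dixmier}.
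We obtain it from a superharmonic function.

\begin{lemm}[Heights]\label{lem:height}
Let $\Gamma$ be non-amenable and let $\delta>0$.
There are arbitrarily large finite sets $S$, with a family $(g_s)_{s\in S}$ in $\Gamma$ and a function $h\colon\Gamma\to(0,\infty)$, such that for all $x\in\Gamma$,
\[
\#\{s\::\:h(xg_s)\geq h(x)\}\leq\delta|S|
\quad\textrm{and}\quad
\#\{s\::\:h(xg_s^{-1})\geq h(x)\}\leq\delta|S|.
\]
\end{lemm}
\begin{proof}
Choose a finite symmetric set $\Sigma$ generating a non-amenable subgroup $\Gamma_0$.
By Kesten's criterion \cite{kesten}, the average of the right translations by the elements of $\Sigma$ has norm less than $1$ on $\ell^2(\Gamma_0)$.
Let $S=\Sigma^j$, and let $g_s$ be the product of the entries of $s$.
For all large $j$, the operator
\[
Q\varphi(x)\coloneqq\frac1{|S|}\sum_{s\in S}\varphi(xg_s)
\]
has norm less than $\delta$ on $\ell^2(\Gamma_0)$.

Take a strictly positive $h_0\in\ell^2(\Gamma_0)$ and set $h\coloneqq\sum_{i\geq0}\delta^{-i}Q^ih_0$.
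Then $h>0$ and $Qh=\delta(h-h_0)\leq\delta h$.
Markov's inequality gives the first estimate on $\Gamma_0$.
The second follows because $(g_s^{-1})_s$ is a permutation of $(g_s)_s$.
Finally, extend $h$ to $\Gamma$ by $h(\tau x)\coloneqq h(x)$, where $x\in\Gamma_0$ and $\tau$ runs over representatives of the left cosets of $\Gamma_0$.
\end{proof}

\subsection{Frames}
We need many unit vectors in a small space, every small subfamily of which behaves as if it were orthonormal.

\begin{lemm}[Frames]\label{lem:frame}
Let $0<\varepsilon<1$ and $\kappa>1$.
There is $\delta_0>0$ such that, for every finite set $I$ with $|I|\geq1/\delta_0$, there are unit vectors $(v_i)_{i\in I}$ in some $\mathbb{R}^k\subseteq\mathbb{C}^k$, with $k\leq\varepsilon|I|$, satisfying
\[
\Big\|\sum_{i\in J}P[v_i]\Big\|\leq\kappa
\quad\textrm{for all $J\subseteq I$ with $|J|\leq\delta_0|I|$}.
\]
\end{lemm}
\begin{proof}
Let $M=|I|$, $k=\lfloor\varepsilon M\rfloor$ and $j=\lfloor\delta_0M\rfloor$.
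Take for the $v_i$ the columns of a $k\times M$ matrix with independent uniform entries $\pm k^{-1/2}$.
The restricted isometry theorem \cite[Theorem~5.2]{bddw} gives constants $c_1,c_2>0$, depending only on $\kappa$, with the following property.
If $j\log(M/j)\leq c_1k$, then with probability at least $1-2e^{-c_2k}$, every submatrix formed by at most $j$ columns has norm at most $\sqrt\kappa$.

For small $\delta_0$, we have $j\log(M/j)\leq M\delta_0\log(1/\delta_0)$ and $k\geq\varepsilon M/2\geq\varepsilon/(2\delta_0)$.
So, if $\delta_0$ is small enough, the hypothesis holds and the probability is positive.
The norm of $\sum_{i\in J}P[v_i]$ is the square of the norm of the corresponding submatrix.
\end{proof}

\subsection{Frames along a tree}
Let $(v_s)_{s\in S}$ be unit vectors in a Hilbert space $V$, and let $N\geq0$.
To a word $\bs=(s_1,\dots,s_q)$ of length $q\leq N$, we associate the projection
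\[
P_\bs\coloneqq P[v_{s_1}]\otimes\dots\otimes P[v_{s_q}]\otimes1
\quad\textrm{on $V^{\otimes N}$}.
\]
The following estimate, of Carleson type, lets us treat intervals with different endpoints simultaneously.

\begin{lemm}\label{lem:tree}
Let $\kappa\geq1$, and suppose that $\|\sum_{s\in J}P[v_s]\|\leq\kappa$ whenever $|J|\leq j$.
Let $D$ be a set of words of length at most $N$ which is closed under taking prefixes, and in which each word has at most $j$ extensions by one letter.
Let $\psi\colon D\to[0,\infty)$ be a function whose sum over the prefixes of any word of $D$, including the word itself, is at most $C$.
Then
\[
\Big\|\sum_{\bs\in D}\psi(\bs)P_\bs\Big\|\leq\kappa^NC.
\]
\end{lemm}
\begin{proof}
We use induction on $N$, the cases $N=0$ and $D=\varnothing$ being clear.
Let $\psi_0$ be the value of $\psi$ on the empty word.
The operator has the form $\psi_0+\sum_{s\in J}P[v_s]\otimes X_s$, with $|J|\leq j$.
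By induction, $0\leq X_s\leq\kappa^{N-1}(C-\psi_0)$.
The operator is therefore positive and at most $\psi_0+\kappa^N(C-\psi_0)\leq\kappa^NC$.
\end{proof}

\section{Non-vanishing and non-Hausdorffness}\label{sec:main}

Theorems~A and~B will follow from the next proposition.
Set $C_n\coloneqq2\sqrt{(n+1)\,(n+1)!}$.

\begin{prop}\label{prop:key}
Let $\Gamma$ be non-amenable, let $n\geq1$ and let $\rho>0$.
There are a finite-dimensional Hilbert space $K$, a coboundary $c\in C^n_b(\Gamma;B(\ell^2(\Gamma)\otimes K))$, and a linear functional $\Lambda$ on this space of cochains, such that
\[
\|c\|\leq C_n,\qquad\|\Lambda\|\leq1,\qquad\Lambda(c)\geq\tfrac12,\qquad\|\Lambda\circ\dd\|\leq\rho.
\]
\end{prop}

The proof occupies \S\S\ref{ss:setup}--\ref{ss:functional}.

\subsection{Choice of parameters}\label{ss:setup}
Let $0<\varepsilon<1$, to be specified in terms of $n$ and $\rho$.
We make the following choices, in order.
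\begin{itemize}
\item Take an interval system of degree $m\coloneqq n-2$ and parameter $\varepsilon$. Set $N\coloneqq L+1$ and $q_y\coloneqq r_y+1$, so that $1\leq l_y\leq q_y\leq N$.
\item Let $\delta_0$ be given by Lemma~\ref{lem:frame} for $\varepsilon$ and $\kappa\coloneqq2^{1/N}$.
\item Choose $\delta>0$ with $(n+1)N\delta\leq\min\{\delta_0,1/8\}$, and take $S$, $(g_s)$ and $h$ from Lemma~\ref{lem:height}, with $|S|\geq1/\delta_0$.
\item Apply Lemma~\ref{lem:frame} to $S$, obtaining vectors $(v_s)$ in a space $V$. For each mark $y$, apply it to $S^{l_y}$, obtaining vectors $(w^y_{\mathbf a})$ in a space $W_y$.
\end{itemize}
Thus $\dim V\leq\varepsilon|S|$ and $\dim W_y\leq\varepsilon|S|^{l_y}$.

\subsection{Scalar cocycles on paths}
A point $x\in\Gamma$ and a word $\bs\in S^q$ define a path with vertices
\[
x_j\coloneqq xg_{s_1}\cdots g_{s_j},\qquad0\leq j\leq q.
\]
Given $\gamma\in\Gamma$, call the $j$-th step \emph{$\gamma$-ascending} if $h(\gamma^{-1}x_j)>h(\gamma^{-1}x_{j-1})$.
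Lemma~\ref{lem:height} has two consequences:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} For fixed $\gamma$ and $x_{j-1}$, at most $\delta|S|$ letters $s_j$ make the $j$-th step $\gamma$-ascending.
\item\label{H2} For fixed $\gamma$ and $x_j$, at most $\delta|S|$ letters $s_j$ make the $j$-th step fail to be $\gamma$-ascending.
\end{enumerate}
Let $p(\gamma;x,\bs)$ be the largest $p\in\{0,\dots,q\}$ such that the first $p$ steps are $\gamma$-ascending.
It is a substitute for the nearest-point projection of $\gamma$ to the path.

For each mark $y$, introduce two symbols $\sL$ and $\sR$, and define
\[
\Omega_y\coloneqq(-1)^{m+1}\Cone_\sL\Cone_\sR\omega_y,
\qquad
\lab_y(p)\coloneqq
\begin{cases}
\sL&\textrm{if $p<l_y$},\\
p&\textrm{if $p\in A_y$},\\
\sR&\textrm{if $p>r_y$}.
\end{cases}
\]
Then $\Omega_y$ is an $n$-cocycle on $A_y\sqcup\{\sL,\sR\}$.
By \eqref{eq:cone}, it vanishes unless $\sL$ and $\sR$ each occur exactly once, in which case it equals $\pm\omega_y$ evaluated on the other entries.
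Moreover, $\Omega_y(\sL,t_0,\dots,t_m,\sR)=\omega_y(t_0,\dots,t_m)$.

Consider the triples $\alpha=(x,y,\bs)$ with $x\in\Gamma$, $y\in\cY$ and $\bs\in S^{q_y}$.
Each of them gives an $n$-cocycle on the set $\Gamma$, with values in $\{-1,0,1\}$:
\[
f_\alpha(\gamma_0,\dots,\gamma_n)\coloneqq\Omega_y\big(\lab_yp(\gamma_0;x,\bs),\dots,\lab_yp(\gamma_n;x,\bs)\big).
\]
Note that the labels on the right do not change if $\bs$ is extended to a longer word.

\subsection{The operator-valued cocycle}
Define
\[
K_0\coloneqq V^{\otimes N},\qquad
K_y\coloneqq W_y\otimes\ell^2(S^{q_y-l_y})\otimes V^{\otimes(N-q_y)},\qquad
K\coloneqq K_0\oplus\bigoplus_{y\in\cY}K_y.
\]
Let $\alpha=(x,y,\bs)$, and abbreviate $l=l_y$ and $q=q_y$.
Write $\bs=\mathbf{ab}$, where $\mathbf a$ has length $l$.
Let $E_\alpha$ be the partial isometry of $\ell^2(\Gamma)\otimes K$ given by
\[
E_\alpha\big(\delta_{x_l}\otimes w^y_{\mathbf a}\otimes\delta_{\mathbf b}\otimes\zeta\big)\coloneqq\delta_x\otimes v_{s_1}\otimes\dots\otimes v_{s_q}\otimes\zeta,
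\qquad\zeta\in V^{\otimes(N-q)},
\]
and by $0$ on the orthogonal complement of these vectors.
It maps $\ell^2(\Gamma)\otimes K_y$ into $\ell^2(\Gamma)\otimes K_0$.

Fix a sign $\sigma(y,\bs)\in\{\pm1\}$ for each mark $y$ and each $\bs\in S^{q_y}$; these will eventually be chosen at random.
For a bounded family of scalars $\varphi=(\varphi_\alpha)$, put
\[
\Op(\varphi)\coloneqq\sum_{\alpha=(x,y,\bs)}\sigma(y,\bs)\,\varphi_\alpha E_\alpha.
\]
For fixed $(y,\bs)$, the sum over $x$ is a weighted right translation tensored with a partial isometry.
As there are finitely many pairs $(y,\bs)$, the map $\Op$ is bounded, though not uniformly in our parameters.
We define
\[
c(\gamma_0,\dots,\gamma_n)\coloneqq\Op\big((f_\alpha(\gamma_0,\dots,\gamma_n))_\alpha\big).
\]

\begin{lemm}\label{lem:coboundary}
The map $c$ is the coboundary of an element of $C^{n-1}_b(\Gamma;B(\ell^2(\Gamma)\otimes K))$.
\end{lemm}
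\begin{proof}
Let $u(\gamma_1,\dots,\gamma_n)$ be the image under $\Op$ of the family whose value at $\alpha=(x,y,\bs)$ is $f_\alpha(x,\gamma_1,\dots,\gamma_n)$.
The map $u$ is bounded.
It is equivariant because
\[
\lambda(g)E_{(x,y,\bs)}\lambda(g)^{-1}=E_{(gx,y,\bs)}
\quad\textrm{and}\quad
p(g\gamma;gx,\bs)=p(\gamma;x,\bs).
\]
The identity $\dd f_\alpha(x,\gamma_0,\dots,\gamma_n)=0$ gives $\dd u=c$.
\end{proof}

\begin{lemm}[Uniform boundedness]\label{lem:norm}
For every choice of signs, $\|c\|\leq C_n$.
\end{lemm}
\begin{proof}
Fix $(\gamma_0,\dots,\gamma_n)$, and write $f_\alpha$ for $f_\alpha(\gamma_0,\dots,\gamma_n)$.
Since $E_\alpha$ is a partial isometry, we have $|\langle E_\alpha\eta,\xi\rangle|\leq\|E_\alpha\eta\|\,\|E_\alpha^*\xi\|$ for all $\xi,\eta$.
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:cs}
\|c(\gamma_0,\dots,\gamma_n)\|^2\leq\Big\|\sum_\alpha|f_\alpha|E_\alpha^*E_\alpha\Big\|\cdot\Big\|\sum_\alpha|f_\alpha|E_\alpha E_\alpha^*\Big\|.
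\end{equation}

\emph{The first factor.}
The operator $E_\alpha^*E_\alpha$ is the projection $P[\delta_{x_l}]\otimes P[w^y_{\mathbf a}]\otimes P[\delta_{\mathbf b}]\otimes1$ in $\ell^2(\Gamma)\otimes K_y$.
Distinct triples $(x_l,y,\mathbf b)$ give orthogonal blocks, so we fix such a triple.
The index $\alpha$ is then determined by $\mathbf a\in S^l$.

If $f_\alpha\neq0$, then some $\gamma_i$ has label $\sL$, so one of the first $l$ steps is not $\gamma_i$-ascending.
Choose the letters $s_l,s_{l-1},\dots,s_1$ in this order, uniformly at random.
The vertex $x_j$ is known before $s_j$ is chosen, so \ref{H2} applies at each step.
Hence the proportion of words $\mathbf a$ with $f_\alpha\neq0$ is at most $(n+1)l\delta\leq\delta_0$.
By Lemma~\ref{lem:frame}, the first factor in \eqref{eq:cs} is at most $\kappa\leq2$.

\emph{The second factor.}
The operator $E_\alpha E_\alpha^*$ is the projection $P[\delta_x]\otimes P_\bs$ in $\ell^2(\Gamma)\otimes K_0$, so we may fix $x$.
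For a word $\bs$ of length at most $N$, let
\[
\psi(\bs)\coloneqq\sum_{y\,:\,q_y=|\bs|}|f_{(x,y,\bs)}|.
\]
We have to bound the norm of $\sum_\bs\psi(\bs)P_\bs$.

Let $\bs\in S^N$, and put $p_i=p(\gamma_i;x,\bs)$.
The sum of $\psi$ over the prefixes of $\bs$ is the number of marks $y$ with $\Omega_y(\lab_yp_0,\dots,\lab_yp_n)\neq0$.
For such a mark, two of the $p_i$ have labels $\sL$ and $\sR$, and the others form a tuple in $A_y^{m+1}$ on which $\omega_y$ does not vanish.
By \ref{I1}, the number of these marks is at most $(n+1)n\,(n-1)!=(n+1)!$.

Let $D_i$ be the set of words of length at most $N$ whose path from $x$ has only $\gamma_i$-ascending steps.
It is closed under prefixes, and by \ref{H1} each of its words has at most $\delta_0|S|$ extensions in $D_i$ by one letter.
If $f_{(x,y,\bs)}\neq0$, then some $\gamma_i$ has label $\sR$, which means that $\bs\in D_i$.
So $\psi$ is supported on $D_0\cup\dots\cup D_n$.
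Applying Lemma~\ref{lem:tree} to each $D_i$, we find that the second factor in \eqref{eq:cs} is at most
\[
(n+1)\,\kappa^N\,(n+1)!=2(n+1)\,(n+1)!.
\]
The product of the two bounds is $C_n^2$.
\end{proof}

\subsection{The functional}\label{ss:functional}
Let $(T,Y)$ be the random pair of the interval system, and let $\bs\in S^N$ be uniform and independent of it.
Let $x_0=e,x_1,\dots,x_N$ be the path defined by $\bs$.
Write $l=l_Y$ and $q=q_Y$, and let $\bs'$ be the prefix of $\bs$ of length $q$.
We consider the random simplex
\[
\Delta\coloneqq(x_0,x_{T_0},\dots,x_{T_m},x_N)\in\Gamma^{n+1}
\]
and the random unit vectors
\begin{align*}
\xi&\coloneqq\delta_e\otimes v_{s_1}\otimes\dots\otimes v_{s_N}&&\in\ell^2(\Gamma)\otimes K_0,\\
\eta&\coloneqq\delta_{x_l}\otimes w^Y_{(s_1,\dots,s_l)}\otimes\delta_{(s_{l+1},\dots,s_q)}\otimes v_{s_{q+1}}\otimes\dots\otimes v_{s_N}&&\in\ell^2(\Gamma)\otimes K_Y.
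\end{align*}
They satisfy $E_{(e,Y,\bs')}\eta=\xi$.
For an $n$-cochain $u$, set
\[
\Lambda(u)\coloneqq\bE\big[\sigma(Y,\bs')\,\langle u(\Delta)\eta,\xi\rangle\big],
\]
where $\bE$ is the expectation over $(T,Y,\bs)$.
Then $\|\Lambda\|\leq1$, and $\Lambda(c)$ is real because all the frames are real.

Both $c$ and $\Lambda$ depend on the signs.
From now on, the signs are independent and uniform, and $\bE_\sigma$ is the expectation over them.

\begin{lemm}\label{lem:pairing}
We have $\bE_\sigma\Lambda(c)\geq3/4$.
\end{lemm}
\begin{proof}
Expand $c(\Delta)$ as a sum over $\alpha$.
Only triples with first entry $e$ contribute to $\langle c(\Delta)\eta,\xi\rangle$.
After averaging over the signs, only $\alpha=(e,Y,\bs')$ remains.
Hence
\[
\bE_\sigma\Lambda(c)=\bE\big[f_{(e,Y,\bs')}(\Delta)\big].
\]

Fix $t\in\{0,\dots,N\}$.
For $j\leq t$, the element $x_t^{-1}x_j$ depends only on $s_{j+1},\dots,s_t$.
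So, by \ref{H2}, the $j$-th step fails to be $x_t$-ascending with probability at most $\delta$.
If $t<N$, then by \ref{H1} step $t+1$ is $x_t$-ascending with probability at most $\delta$.
Thus $p(x_t;e,\bs)=t$ with probability at least $1-N\delta$.

Since $\bs$ is independent of $(T,Y)$, it follows that the vertices of $\Delta$ have labels $(\sL,T_0,\dots,T_m,\sR)$ with probability at least $1-(n+1)N\delta\geq7/8$.
On this event, $f_{(e,Y,\bs')}(\Delta)=\omega_Y(T)=1$ by \ref{I2}.
Off this event, the value is at least $-1$.
\end{proof}

\begin{lemm}[All faces are small]\label{lem:faces}
We have $\bE_\sigma\|\Lambda\circ\dd\|\leq(n+1)\sqrt\varepsilon$.
\end{lemm}
\begin{proof}
For an $(n-1)$-cochain $u$, we have $\Lambda(\dd u)=\sum_{i=0}^n(-1)^i\Theta_i(u)$, where
\[
\Theta_i(u)\coloneqq\bE\big[\sigma(Y,\bs')\,\langle u(\partial_i\Delta)\eta,\xi\rangle\big].
\]
We show that $\bE_\sigma\|\Theta_i\|\leq\sqrt\varepsilon$ for each $i$.
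In each case, we condition on enough data to fix the operator appearing in this formula.
We then apply Lemma~\ref{lem:signs} to the remaining randomness, and average over the conditioning.

\emph{The last face.}
Condition on $(T,Y)$ and on all letters except $s_q$.
This fixes $\partial_n\Delta$, since all $T_j\leq q-1$.
The $|S|$ equally likely values of $s_q$ give independent signs $\sigma(Y,\bs')$.
The corresponding vectors $\xi$ span a space of dimension at most $\dim V\leq\varepsilon|S|$.
Lemma~\ref{lem:signs} gives the bound $\sqrt\varepsilon$.

\emph{The first face.}
By equivariance of $u$,
\[
\langle u(\partial_0\Delta)\eta,\xi\rangle=\big\langle u(x_l^{-1}\partial_0\Delta)\,\lambda(x_l^{-1})\eta,\ \lambda(x_l^{-1})\xi\big\rangle.
\]
Condition on $(T,Y)$ and on $s_{l+1},\dots,s_N$.
This fixes $x_l^{-1}\partial_0\Delta$, since all $T_j\geq l$.
The $|S|^l$ equally likely values of $(s_1,\dots,s_l)$ give independent signs.
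The first tensor factor of $\lambda(x_l^{-1})\eta$ is always $\delta_e$, and only its factor in $W_Y$ varies.
These vectors therefore span a space of dimension at most $\varepsilon|S|^l$, and we again get the bound $\sqrt\varepsilon$.

\emph{The middle faces.}
Let $1\leq i\leq n-1$, and condition on $\bs$ and on $\partial_{i-1}T$.
This fixes both $\partial_i\Delta$ and $\xi$.
The vector $\eta$ and the sign now depend only on $Y$, and distinct values of $Y$ give independent signs.
By \ref{I3}, each value of $Y$ has conditional probability at most $\varepsilon$.
Lemma~\ref{lem:signs}, with $k=1$, gives the bound $\sqrt\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $\theta\coloneqq4(n+1)\sqrt\varepsilon$.
By Lemmas~\ref{lem:pairing} and~\ref{lem:faces}, the quantity $\Lambda(c)-\theta^{-1}\|\Lambda\circ\dd\|$ has expectation at least $1/2$.
Fix signs for which it is at least $1/2$.
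Then $\Lambda(c)\geq1/2$, and Lemma~\ref{lem:norm} gives
\[
\|\Lambda\circ\dd\|\leq\theta\Lambda(c)\leq\theta C_n.
\]
This is at most $\rho$ if $\varepsilon$ was chosen small enough.
Finally, $c$ is a coboundary by Lemma~\ref{lem:coboundary}.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem~A]
If $\Gamma$ is amenable, then (ii) holds by Johnson's theorem, and (ii) implies (iii) and (iv).
Suppose that $\Gamma$ is not amenable.
We prove the last assertion of the theorem, which rules out (ii), (iii) and (iv).

For each $j\geq1$, let $K_j,c_j,\Lambda_j$ be given by Proposition~\ref{prop:key} with $\rho=2^{-j}$.
Identify $\ell^2(\mathbb{N})$ with $\bigoplus_jK_j$, so that $\cH=\bigoplus_j\ell^2(\Gamma)\otimes K_j$.
Compression to the $j$-th summand is an equivariant contraction.
Composing with it, we view $\Lambda_j$ as a functional on $C^n_b(\Gamma;\cB)$, with the same bounds.

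For $a\in\ell^\infty$, let $\Psi(a)\coloneqq\bigoplus_ja_jc_j$.
This is a cocycle of norm at most $C_n\|a\|_\infty$, and it is a coboundary when $a$ has finite support.
For all $u\in C^{n-1}_b(\Gamma;\cB)$ and all $j$, we have
\begin{equation}\label{eq:final}
\tfrac12|a_j|\leq|\Lambda_j(\Psi(a))|\leq\|\Psi(a)-\dd u\|+2^{-j}\|u\|.
\end{equation}
It follows that the seminorm of the class of $\Psi(a)$ satisfies
\[
\tfrac12\limsup_j|a_j|\leq\big\|[\Psi(a)]\big\|\leq C_n\limsup_j|a_j|.
\]
So $\Psi$ induces an isomorphic embedding of $\ell^\infty/c_0$ into $\bar H^n_b(\Gamma;\cB)$, and it maps $c_0$ to classes of seminorm zero.

By \eqref{eq:final}, the class of $\Psi(a)$ can vanish only if $a_j=O(2^{-j})$.
No non-trivial linear combination of the sequences $(\tau^j)_j$, for $1/2<\tau<1$, has this property.
These sequences therefore give $2^{\aleph_0}$ linearly independent classes of seminorm zero.
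\end{proof}

\begin{proof}[Proof of Theorem~B]
The amenable case was recalled in Section~\ref{sec:background}.
If $\Gamma$ is not amenable, view $\Psi(a)$ as a constant sequence in the ultrapower.
It is a cocycle of the same norm, and it is still a coboundary when $a$ has finite support.
Given a bounded sequence $(u_k)$ of $(n-1)$-cochains, apply \eqref{eq:final} to each $u_k$, with $j$ fixed, and take the limit along $\cU$.
This shows that \eqref{eq:final} holds in the ultrapower.
The rest of the previous proof used nothing else.
\end{proof}

\section{Low degrees and further remarks}\label{sec:low}

\subsection{Stability near the regular representation}
Here we use bar cochains.
A bounded $1$-cochain is then a bounded map $u\colon\Gamma\to\cB$, and its coboundary is $\dd u(g,h)=g\cdot u(h)-u(gh)+u(g)$.

\begin{proof}[Proof of Corollary~C]
Suppose that $\Gamma$ is amenable.
By Kazhdan's theorem \cite{kazhdan} (see also \cite[Section~3]{bot}), a unital map $\phi\colon\Gamma\to U(\cH)$ of defect less than $1/200$ is within $2\df(\phi)$ of a unitary representation.
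A map within $r$ of $\lambda$ has defect at most $3r$, so we may take $C=2$ and any $r<1/600$.

Conversely, suppose that $C$ and $r$ exist.
We show that every bounded $1$-cochain $u$ is within a fixed multiple of $\|\dd u\|$ of a cocycle.
Then $\dd$ has closed image, so $H^2_b(\Gamma;\cB)$ is Hausdorff, and $\Gamma$ is amenable by Theorem~A.

We have $u(e)=\dd u(e,e)$, and the action commutes with taking adjoints.
At the cost of an absolute constant, we may therefore assume that $u(e)=0$ and that $u$ takes skew-adjoint values.
For small $\tau>0$, the map
\[
\phi_\tau(g)\coloneqq\exp(\tau u(g))\lambda(g)
\]
is unitary-valued and within $r$ of $\lambda$.
Its defect is at most $\tau\|\dd u\|+O(\tau^2)$, where the implied constants may depend on $u$.
Let $\pi_\tau$ be a representation within $C\df(\phi_\tau)$ of $\phi_\tau$, and set
\[
z_\tau(g)\coloneqq\tau^{-1}\big(\pi_\tau(g)\lambda(g)^{-1}-1\big).
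\]
Then $\|z_\tau-u\|\leq C\|\dd u\|+O(\tau)$.
Since $\pi_\tau$ is multiplicative, we have
\[
\dd z_\tau(g,h)=-\tau\,z_\tau(g)\,\big(g\cdot z_\tau(h)\big)=O(\tau).
\]
Any pointwise weak-$*$ cluster point of $z_\tau$ as $\tau\to0$ is therefore a cocycle within $C\|\dd u\|$ of $u$.
\end{proof}

\subsection{Further remarks}

\begin{remk}
In the homology theory of Banach modules, $H^n_b(\Gamma;\cB)$ is the group $\mathrm{Ext}^n_{\ell^1(\Gamma)}(\cH,\cH)$; see \cite{johnson,helemskii}.
Theorem~A therefore shows that the Hilbert module $\cH$ has infinite injective dimension whenever $\Gamma$ is not amenable.
For comparison, Dales, Daws, Pham, and Ramsden \cite{ddpr} proved that $\ell^p(\Gamma)$, for $1<p<\infty$, is injective only if $\Gamma$ is amenable.
\end{remk}

\begin{remk}
Our results leave two cases open.
\begin{itemize}
\item The dimension of $K$ in Proposition~\ref{prop:key} is not bounded as $\rho\to0$. We do not know whether $\cB$ can be replaced with $B(\ell^2(\Gamma))$ in Theorem~A.
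\item Unlike \cite{monod-zhou}, we do not treat non-discrete locally compact groups. The estimate for the first face in Lemma~\ref{lem:faces} relies on the fact that $\delta_e$ is invariant under conjugation, and $L^2(G)$ need not contain a substitute for this vector.
\end{itemize}
\end{remk}

\end{document}
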